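\documentclass[reqno,a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{enumerate}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\step}[1]{\par\smallskip\noindent\underline{step #1} }

\title[Sharp bounds in the sandwich classification]{Asymptotically sharp bounds in the sandwich classification for $GL_n(R)$, $O_{2n}(R)$ and $U_{2n}(R,\Lambda)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $R$ be a commutative ring, $n\geq 3$ and $\sigma\in GL_n(R)$. We prove that for every $x$ in the level ideal of $\sigma$ the transvection $t_{kl}(x)$ is a product of at most $n+O(\sqrt n)$ elementary conjugates of $\sigma$ and $\sigma^{-1}$, and that $n+2\sqrt{n-1}-1$ factors can be necessary. The previous bound was $8(n^2-1)$. The corresponding optimal bounds are $2n+O(\log n)$ for the orthogonal groups $O_{2n}(R)$ and $4n+\Theta(\sqrt n)$ for short root transvections in the hyperbolic unitary groups $U_{2n}(R,\Lambda)$.
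\end{abstract}
\maketitle

\section{Introduction}
Let $R$ be a commutative ring, $n\geq 3$ and $\sigma\in GL_n(R)$. The level $I(\sigma)$ is the ideal generated by all $\sigma_{ij}$ and $\sigma_{ii}-\sigma_{jj}$ with $i\neq j$. The Sandwich Classification Theorem says that $t_{kl}(x)$ is a product of matrices $^{\epsilon}\sigma^{\pm1}$, $\epsilon\in E_n(R)$, exactly when $x\in I(\sigma)$. R.~Preusser \cite[Theorems 12, 27, 49]{P1} made this effective for the generators of $I(\sigma)$: he needs $8$ factors for $\sigma_{ij}$ and $24$ for $\sigma_{ii}-\sigma_{jj}$, and he has similar bounds for orthogonal and unitary groups. For an arbitrary $x\in I(\sigma)$ one can treat the generators one at a time. The best bound of this kind that we know is N.~Vavilov's $8(n^2-1)$, see \cite{V} and compare \cite{L}.

Let $N_{GL}(n)$ be the least number of factors which suffices for all $R$, all $\sigma$ and all $x\in I(\sigma)$. Define $N_O(n)$ and $N_U(n)$ likewise, using short root transvections in the groups $O_{2n}(R)$ and $U_{2n}(R,\Lambda)$ over all commutative rings, resp.\ form rings. We show that there is an absolute constant $c$ such that
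\begin{align*}
n+2\sqrt{n-1}-1&\leq N_{GL}(n)\leq n+c\sqrt n,\\
4n+2\sqrt{n-1}-1&\leq N_{U}(n)\leq 4n+c\sqrt n,\\
2n-1&\leq N_{O}(n)\leq 2n+c\log n.
\end{align*}
So the leading term is determined in all three cases, and the order of the second term in the first two. We do not know whether $\log n$ can be replaced by a constant. For long root transvections in the unitary groups we prove a bound $O(n)$, without the leading coefficient.

Theorems \ref{main1}, \ref{main2} and \ref{main3} are more precise. Suppose that $x$ is a sum of $r$ terms $u(\sigma-\sigma_{11}e)v$, with rows $u$ and columns $v$. The elements considered in \cite{P1} have $r\leq2$, and every element of the level has $r\leq n$. In the linear case $r+O(\sqrt r)$ factors suffice whatever $n$ is, and this is again sharp. We have not optimized the implied constants, and for a single matrix entry the bounds of \cite{P1} are better than ours.

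Variants of \cite{P1} for odd-dimensional groups and noncommutative rings are given in \cite{P2,P3}, and the case of fields is studied in \cite{P4,P5}. Over principal ideal domains, bounds linear in $n$ were found by J.~K\k{e}dra, A.~Libman and B.~Martin \cite{KLM} for $SL_n$ and by A.~Trost \cite{T} for $Sp_{2n}$. These concern a subideal of $I(\sigma)$ lying in the same maximal ideals, rather than $I(\sigma)$ itself.

From \cite{SV} and \cite{P1} we take the idea of using unipotent matrices which fix a row or a column of $\sigma$. We arrange many of them in one telescoping word. This produces the required transvection up to an error term, which is too expensive to remove at once. We therefore cut $x$ into about $\sqrt r$ pieces and conjugate so that all the errors fall into the same small unipotent groups, where they are removed together. The lower bounds come from matrices congruent to the identity modulo an ideal of square zero.

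Sections \ref{sec2} and \ref{sec3} contain notation and two lemmas on groups. Section \ref{sec4} collects facts on $GL_n(R)$, and Section \ref{sec5} treats the linear case. Section \ref{sec6} collects facts on unitary and orthogonal groups. These are treated in Sections \ref{sec7} and \ref{sec8} respectively.

\section{Notation}\label{sec2}
Rings are commutative with $1$, and $n\geq 3$ throughout. In a group, $^hg:=hgh^{-1}$ and $[g,h]:=ghg^{-1}h^{-1}$. We write $e$ for the identity matrix, $e_i$ for its columns and $e^{ij}$ for $e_ie_j^t$. The rows and columns of $\sigma$ are $\sigma_{i*}$ and $\sigma_{*j}$, and the entries of $\sigma^{-1}$ are $\sigma'_{ij}$. A vector or matrix is {\it over} an ideal $J$ if its entries lie in $J$. It is {\it supported on} a set of positions if it vanishes elsewhere. All constants implied by $O(\cdot)$ are absolute.

For an invertible $d\times d$ matrix $\sigma$ we put
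\[\mu:=\sigma_{11},\qquad D:=\sigma-\mu e,\qquad D':=\sigma^{-1}-\sigma'_{11}e.\]
We denote by $L_r(\sigma)$ the set of all sums $\sum_{i=1}^ru_iDv_i$ with rows $u_i$ and columns $v_i$. The level $I(\sigma)$ is generated by the entries of $D$, so $L_r(\sigma)\subseteq L_d(\sigma)=I(\sigma)$. The nondiagonal entries in the $i$-th column (resp.\ row) of $\sigma$ generate the same ideal as those of $\sigma^{-1}$, and $\sigma_{ii}\sigma'_{ii}\equiv1$ modulo this ideal.

\section{Preliminaries}\label{sec3}
Here $G$ is a group, $E$ a normal subgroup and $\sigma\in G$.
\begin{definition}
The elements $^{\epsilon}\sigma^{\pm1}$ with $\epsilon\in E$ are the {\it elementary $\sigma$-conjugates}. We write $\|g\|$ for the least number of them with product $g$, and $\|g\|=\infty$ if there is no such product. For $g,g'\in E$ put $d(g,g'):=\|g'g^{-1}\|$.
\end{definition}
The next lemma is immediate and will be used tacitly.
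\begin{lemma}
The function $d$ is a metric on $E$, with $\infty$ allowed as a value, and is invariant under left and right multiplication. Hence
\[d(gh,g'h')\leq d(g,g')+d(h,h')\quad\text{and}\quad d([\epsilon,g],[\epsilon,g'])\leq 2d(g,g')\]
for $g,g',h,h',\epsilon\in E$. Replacing $\sigma$ by an elementary $\sigma$-conjugate does not change $d$.
\end{lemma}
\begin{lemma}\label{tel}
Let $\gamma_j,\tau_j\in E$ for $1\leq j\leq m$. Put either $\gamma_j':=\sigma\gamma_j\sigma^{-1}$ for all $j$, or $\gamma_j':=\sigma^{-1}\gamma_j\sigma$ for all $j$. Then
\[d\Big(\prod_{j=1}^m{}^{\gamma_j}\tau_j,\ \prod_{j=1}^m{}^{\gamma'_j}\tau_j\Big)\leq 2m+2.\]
\end{lemma}
\begin{proof}
In the first case the second product equals
\[\sigma\gamma_1\sigma^{-1}\cdot\tau_1\cdot\sigma\gamma_1^{-1}\gamma_2\sigma^{-1}\cdot\tau_2\cdots\tau_m\cdot\sigma\gamma_m^{-1}\sigma^{-1}.\]
This word contains $2m+2$ letters $\sigma^{\pm1}$, and deleting them leaves the first product. Move all other letters to the right. The second case is the same.
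\end{proof}

\section{The general linear group $GL_n(R)$}\label{sec4}
The group $E_n(R)$ is generated by the transvections $t_{ij}(x)=e+xe^{ij}$, $i\neq j$. It is normal in $GL_n(R)$ by \cite{S}, so Section \ref{sec3} applies. Every permutation of the $e_i$ is induced up to signs by an element of $E_n(R)$. The number $\|x\|:=\|t_{kl}(x)\|$ is therefore independent of $k\neq l$. Transposition preserves $E_n(R)$, so each statement about rows has a counterpart for columns. We need the following well-known fact.
\begin{lemma}\label{rankone}
Let $u$ be a row and $v$ a column such that $uv=0$ and $v_i=0$ for some $i$. Then $e+vu\in E_n(R)$.
\end{lemma}
\begin{proof}
With $u':=u-u_ie_i^t$ we have $e+vu=[e+ve_i^t,e+e_iu'](e+vu_ie_i^t)$.
\end{proof}

\section{Sharp bounds for $GL_n(R)$}\label{sec5}
Fix $\sigma\in GL_n(R)$. Part (i) of the first lemma is a variant of \cite[Theorem 12]{P1} and \cite[Proposition 9]{P3}.
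\begin{lemma}\label{row}
Let $J$ be the ideal generated by the nondiagonal entries in one row of $\sigma$. Then
\begin{enumerate}[(i)]
\item $\|x\|\leq16$ for $x\in J$, and
\item $\|e+e_kw\|=O(1)$ for every row $w$ over $J$ with $w_k=0$.
\end{enumerate}
The transposed statements hold for the columns of $\sigma$.
\end{lemma}
\begin{proof}
We may assume that the row is the second one. For $T\subseteq\{3,\dots,n\}$ let $J_T$ be generated by the $\sigma_{2j}$ with $j\notin T\cup\{2\}$. Let $\rho$ be a row over $J_T$ supported on $T$. Write $\rho_i=\sum_ja_{ji}\sigma_{2j}$ accordingly and put
\[Y:=\sum_{i\in T}\ \sum_{j\notin T\cup\{2\}}a_{ji}(e_2\sigma_{2j}-e_j\sigma_{22})e_i^t,\qquad\kappa:=\sigma Y\sigma^{-1}e_1.\]
The nonzero entries of $Y$ lie in columns from $T$ and rows outside $T$. Hence $e-Y$ lies in $E_n(R)$ and has inverse $e+Y$. Moreover $Ye_1=0$, $\sigma_{2*}Y=0$ and $Y_{2*}=\rho$. Lemma \ref{tel} with $m=1$, $\gamma_1=e-Y$ and $\tau_1=t_{12}(1)$ gives, after cancelling $\tau_1$,
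\[d(\alpha,\beta)\leq4\quad\text{for }\alpha:=e+e_1\rho,\quad\beta:=e-\kappa e_2^t.\]

(i) Take $T=\{3\}$. Then $[t_{32}(1),\alpha]=t_{12}(-\rho_3)$ and $[t_{32}(1),\beta]=e$. Thus $\|x\|\leq8$ for $x\in J_{\{3\}}$. Interchanging the indices $1$ and $3$ gives the same bound for $x\in R\sigma_{23}$, and (i) follows.

(ii) For $n\leq6$ use (i). Otherwise take $T\subseteq\{4,\dots,n\}$ with $s:=\lfloor(n-3)/2\rfloor$ elements. Then $[t_{31}(1),\alpha]=e+e_3\rho$ and $[t_{31}(1),\beta]=t_{32}(-\kappa_1)$. As $\kappa_1$ is a combination of the $\sigma'_{i1}$ with $i\in T$, the column version of (i) gives $\|e+e_3\rho\|\leq8+16$. Conjugation by signed permutations extends this to $e+e_kw$ for all $w$ over $J_T$ with $w_k=0$ and at most $s$ nonzero entries. Finally $n-1\leq4s$, and $J=J_T+J_{T'}$ for two disjoint sets $T,T'$ of this kind.
\end{proof}

\begin{lemma}\label{anyrow}
\begin{enumerate}[(i)]
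\item If $x\in L_r(\sigma)$, then $\|x\|\leq16(r+2)$.
\item Let $u$ be any row. If $w$ is a row over the ideal generated by the entries of $uD$ and $w_k=0$, then $\|e+e_kw\|=O(1)$. The same holds with $D'$ in place of $D$, and so do the transposed statements.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $u=(u_1-1)e_1^t+u'$ and put $\epsilon:=e+e_1(u'-e_1^t)\in E_n(R)$. Let $\mathfrak a$, $\mathfrak b$, $\mathfrak c$ be generated by the nondiagonal entries in the first row of $\sigma$, the first row of $^\epsilon\sigma$ and the first column of $\sigma$ respectively. Modulo $\mathfrak b$ we have $u'\sigma\equiv(u'\sigma e_1)u'$, and $y:=u'\sigma e_1-\mu\in\mathfrak c$. So $uD$ is over $\mathfrak a+\mathfrak b+Ry$.

Since $\mathfrak a$ and $\mathfrak c$ do not depend on $u$, Lemma \ref{row}(i) gives (i). For (ii), by Lemma \ref{row}(ii) only rows $yw$ with $w_k=0$ remain. For $i\neq k$ we have
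\[e+e_kyw=t_{ki}(yw_i)[t_{ki}(y),e+e_i(w-w_ie_i^t)],\]
and this has norm at most $48$. For $D'$ replace $\sigma$ by $\sigma^{-1}$.
\end{proof}

Suppose that $n\geq4m+2$. Choose disjoint $m$-element subsets $P=\{p_j\}$, $Q=\{q_j\}$, $K=\{k_j\}$, $L=\{l_j\}$ of $\{3,\dots,n\}$. Let $J_1$ and $J_2$ be generated by the nondiagonal entries in the first column and in the second row of $\sigma$ respectively, and put $J:=J_1+J_2$. The error terms will lie in the following groups $N_0$ and $H_0$.

Let $N$ be the group of block upper unitriangular matrices for the ordered partition $(Q,F,P)$ of $\{1,\dots,n\}$, where $F$ is the complement of $P\cup Q$. Let $N_0$ be its normal subgroup consisting of the matrices whose $Q\times F$, $F\times P$ and $Q\times P$ blocks are over $J_2$, $J_1$ and $J$ respectively. Each element of $N_0$ is a product of $m$ matrices $e+ve_p^t$ with $v$ over $J_1$ and $m$ matrices $e+e_qw$ with $w$ over $J_2$.

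For a row $w$ and a column $v$ supported on $\{3,\dots,n\}$ and $z\in R$, put $\langle w,z,v\rangle:=e+e_1w+ze^{12}+ve_2^t$. Then
\begin{equation}\label{heis}
\langle w,z,v\rangle\langle w',z',v'\rangle=\langle w+w',z+z'+wv',v+v'\rangle.
\end{equation}
Let $H_0$ be the group of all $\langle w,0,v\rangle$ with $w$ and $v$ over $J$ and supported on $L$ and $K$ respectively. It centralizes $t_{12}(R)$. By Lemma \ref{row},
\begin{equation}\label{error}
\|g\|=O(m)\quad\text{for all }g\in N_0\cup H_0.
\end{equation}

\begin{proposition}\label{block1}
Put $x(\sigma):=\sigma'_{11}\sigma_{22}\sum_{j=1}^m(\sigma'_{l_jq_j}-\sigma_{p_jk_j})$. There are $\eta\in H_0$ and $\nu\in N_0$ such that $d(t_{12}(x(\sigma))\eta,\nu)\leq2m+O(1)$.
\end{proposition}
\begin{proof}
\underline{step 1} Let $a:=\sigma^{-1}e_1$ and $b:=e_2^t\sigma$. For $i\geq3$ put $v_i:=e_ib_2-e_2b_i$ and $w_i:=a_1e_i^t-a_ie_1^t$. Then $ba=bv_i=w_ia=0$, and $w_iv_{i'}=0$ for $i\neq i'$. Put
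\[\alpha:=ab_2-\sum_{p\in P}v_pa_p,\qquad\beta:=a_1b-\sum_{q\in Q}b_qw_q.\]
Each of the rows $b,\beta,w_{l_j}$ annihilates each of the columns $a,\alpha,v_{k_j}$. The columns $\alpha,v_{k_j}$ vanish on $P$, and the rows $\beta,w_{l_j}$ vanish on $Q$. By Lemma \ref{rankone},
\[\gamma_j:=(e+v_{k_j}\beta)(e+\alpha w_{l_j})\in E_n(R),\qquad\gamma_j^{\pm1}=e\pm v_{k_j}\beta\pm\alpha w_{l_j}.\]
This matrix fixes the columns $a$ and $e_q$ $(q\in Q)$ and the rows $b$ and $e_p^t$ $(p\in P)$. Put $\gamma_j':=\sigma\gamma_j\sigma^{-1}$, $\tau_j:=t_{1p_j}(1)t_{q_j2}(1)$, $\tau:=\prod_j\tau_j$ and
\[\nu:=\Big(\prod_j{}^{\gamma_j}\tau_j\Big)\tau^{-1},\qquad\nu':=\Big(\prod_j{}^{\gamma'_j}\tau_j\Big)\tau^{-1}.\]
By Lemma \ref{tel}, $d(\nu,\nu')\leq2m+2$.

\step2 We have $^{\gamma_j}\tau_j=(e+\gamma_je_1e_{p_j}^t)(e+e_{q_j}e_2^t\gamma_j^{-1})\in N$. Since $\gamma_j$ fixes $a$ and $b$, we have $\gamma_je_1\equiv e_1$ modulo $J_1$ and $e_2^t\gamma_j^{-1}\equiv e_2^t$ modulo $J_2$. So $^{\gamma_j}\tau_j\equiv\tau_j$ modulo $N_0$, and $\nu\in N_0$.

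\step3 The matrix $\gamma'_j$ fixes $e_1$ and $e_2^t$. Hence $^{\gamma'_j}\tau_j=(e+e_1\rho_j)(e+\kappa_je_2^t)$, where
\begin{align*}
\rho_j&=e_{p_j}^t-(\sigma\alpha)_{p_j}w_{l_j}\sigma^{-1}-(\sigma v_{k_j})_{p_j}\beta\sigma^{-1},\\
\kappa_j&=e_{q_j}+\sigma v_{k_j}(\beta\sigma^{-1})_{q_j}+\sigma\alpha(w_{l_j}\sigma^{-1})_{q_j}.
\end{align*}
Here $\sigma\alpha\equiv e_1b_2$ modulo $J_1$ and $\beta\sigma^{-1}\equiv a_1e_2^t$ modulo $J_2$. Modulo $J$ we also have $(\sigma v_{k_j})_{p_j}\equiv b_2\sigma_{p_jk_j}$ and $(w_{l_j}\sigma^{-1})_{q_j}\equiv a_1\sigma'_{l_jq_j}$. Therefore $\nu'=\langle w,z,v\rangle$ is congruent to $t_{12}(x(\sigma))$ modulo $J$. Put
\[\omega:=-\sum_j(\sigma\alpha)_{p_j}w_{l_j},\qquad\xi:=\sum_jv_{k_j}(\beta\sigma^{-1})_{q_j}.\]
These are over $J$ and supported on $L\cup\{1\}$ and $K\cup\{2\}$ respectively. By \eqref{heis}, in the coordinates $3,\dots,n$ we have
\[w=\sigma'_{11}\omega+\omega D'+(\text{a row over }J_2),\qquad v=\xi\mu+D\xi+(\text{a column over }J_1).\]
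All six summands are over $J$. The first summands of $w$ and $v$ define an element $\eta\in H_0$. By \eqref{heis}, $\nu'$ is the product of $t_{12}(x(\sigma))\eta$, four matrices $\langle *,0,0\rangle$ or $\langle0,0,*\rangle$ given by the other summands, and an element of $t_{12}(J)$. The last five factors have norm $O(1)$ by Lemmas \ref{row} and \ref{anyrow}.
\end{proof}

The next lemma gives the lower bounds. Its case $k=2$ is needed in Section \ref{sec7}.
\begin{lemma}\label{lower}
Let $R=\mathbb Q\oplus\mathfrak m$, where $\mathfrak m^2=0$ and the entries of a $d\times d$ matrix $X$ form a basis of $\mathfrak m$. Let $A$ be a rational $d\times d$ matrix of rank $r\geq k$, and let $i_1,j_1,\dots,i_k,j_k$ be distinct indices. If $e+\Tr(AX)\sum_{s=1}^ke^{i_sj_s}$ is a product of $N$ conjugates of $(e+X)^{\pm1}$ in $GL_d(R)$, then
\[N\geq kr+2\sqrt{r/k-1}-1.\]
\end{lemma}
\begin{proof}
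Let $g_1,\dots,g_N\in GL_d(\mathbb Q)$ be the conjugating matrices modulo $\mathfrak m$, and write $A=\sum_{i=1}^rv_iu_i$. Then
\[\sum_l\pm g_lXg_l^{-1}=\sum_{s,i}(e_{i_s}u_i)X(v_ie_{j_s}^t),\quad\text{so}\quad\sum_l\pm g_l\otimes g_l^{-1}=\sum_{s,i}e_{i_s}u_i\otimes v_ie_{j_s}^t.\]
Both families on the right are linearly independent, so this tensor has rank $kr$. The span of the $g_l$ contains all $e_{i_s}u_i$, and the span of the $g_l^{-1}$ contains all $v_ie_{j_s}^t$. Let these spans have dimensions $kr+c$ and $kr+c'$. Sylvester's rank inequality gives $kr\geq(kr+c)+(kr+c')-N$, that is, $N\geq kr+c+c'$.

Let $\hat g_l$ be $g_l$ with the rows $i_s$ replaced by zero, and let $\check g_l$ be $g_l^{-1}$ with the columns $j_s$ replaced by zero. These two families span spaces of dimension at most $c$ and $c'$. As $\mathbb Q$ is infinite, there is a $k\times d$ matrix $\Phi$ such that for every $l$ the columns $i_1,\dots,i_k$ of $\Phi g_l^{-1}$ are independent. Now
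\[\Phi g_l^{-1}(g_l-\hat g_l)=\Phi-\Phi(g_l^{-1}-\check g_l)\hat g_l-\Phi\check g_l\hat g_l.\]
The row space of the left side is spanned by the rows $i_s$ of $g_l$. The sum of these spaces over $l$ contains $u_1,\dots,u_r$. The rows of the middle term on the right are combinations of the rows $j_s$ of $\hat g_l$. So, as $l$ varies, the rows of the three terms on the right stay in spaces of dimension at most $k$, $kc$ and $kcc'$. Thus $r/k-1\leq c(c'+1)\leq(c+c'+1)^2/4$.
\end{proof}

\begin{theorem}\label{main1}
Let $k\neq l$ and $r\geq1$.
\begin{enumerate}[(i)]
\item If $\sigma\in GL_n(R)$ and $x\in L_r(\sigma)$, then $t_{kl}(x)$ is a product of at most $r+O(\sqrt r)$ elementary $\sigma$-conjugates.
\item If $r\leq n$, there are $R$, $\sigma\in GL_n(R)$ and $x\in L_r(\sigma)$ for which at least $r+2\sqrt{r-1}-1$ factors are needed.
\end{enumerate}
\end{theorem}
\begin{proof}
(i) Put $m:=\lceil\sqrt r\,\rceil$. If $n<4m+2$, then $x\in L_n(\sigma)$ and Lemma \ref{anyrow}(i) gives $\|x\|=O(m)$. Otherwise choose $P,Q,K,L$ as above. Put $S:=\{1,2\}\cup P\cup Q\cup K\cup L$ and let $M$ be its complement. Let $I_S$ be generated by the entries in the rows and columns of $D$ with index in $S$. Its elements lie in $L_{2|S|}(\sigma)$ and so have norm $O(m)$. Modulo $I_S$, the matrices $D$ and $D'$ are supported on $M\times M$, and we have $\sigma'_{11}\sigma_{22}\equiv1$ and $D\equiv-D'\sigma\mu$.

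Consider a sum $y=\sum_{i=1}^{2m}u_iDv_i$. Let $X$ be the matrix supported on $(P\cup L)\times M$ whose rows $p_j$ and $l_j$ agree on $M$ with $u_j$ and $u_{m+j}$. Let $Y$ be the matrix supported on $M\times(K\cup Q)$ whose columns $k_j$ and $q_j$ agree on $M$ with $-v_j$ and $-\sigma v_{m+j}\mu$. Put $\epsilon:=(e-Y)(e+X)\in E_n(R)$ and $\hat\sigma:={}^\epsilon\sigma$. Modulo $I_S$,
\begin{align*}
\hat\sigma_{p_jk_j}&=(\epsilon D\epsilon^{-1})_{p_jk_j}\equiv-u_jDv_j,\\
\hat\sigma'_{l_jq_j}&=(\epsilon D'\epsilon^{-1})_{l_jq_j}\equiv u_{m+j}Dv_{m+j}.
\end{align*}
Since $\epsilon$ involves only the indices $3,\dots,n$, passing from $\sigma$ to $\hat\sigma$ changes none of $\sigma'_{11}$, $\sigma_{22}$, $J_1$, $J_2$. In particular $x(\hat\sigma)\equiv y$ modulo $I_S$, and the groups $N_0$ and $H_0$ stay the same.

Write $x$ as a sum of $s:=\lceil r/(2m)\rceil$ such sums $y$. Apply Proposition \ref{block1} to the $s$ matrices $\hat\sigma$ and multiply. We obtain $x'\equiv x$ modulo $I_S$, $\eta\in H_0$ and $\nu\in N_0$ with $d(t_{12}(x')\eta,\nu)\leq s(2m+O(1))$. By \eqref{error},
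\[\|x\|\leq s(2m+O(1))+O(m)=r+O(\sqrt r).\]

(ii) Apply Lemma \ref{lower} in its case $k=1$, with $d=n$, $\sigma=e+X$ and $A$ of rank $r$ and trace $0$. Then $x:=\Tr(AX)=\Tr(AD)$ lies in $L_r(\sigma)$.
\end{proof}

The case $r=n$ settles the question for the whole level.
\begin{corollary}
$n+2\sqrt{n-1}-1\leq N_{GL}(n)\leq n+O(\sqrt n)$.
\end{corollary}

\section{The groups $U_{2n}(R,\Lambda)$ and $O_{2n}(R)$}\label{sec6}
Our conventions are those of \cite{P1}.
\subsection{The hyperbolic unitary group}
Let $x\mapsto\bar x$ be an involution of $R$ and let $\lambda\in R$ satisfy $\lambda\bar\lambda=1$. Let $\Lambda$ be an additive subgroup with $\{x-\lambda\bar x\mid x\in R\}\subseteq\Lambda\subseteq\{x\mid x=-\lambda\bar x\}$ and $\bar x\Lambda x\subseteq\Lambda$ for all $x$. The basis of $V=R^{2n}$ is indexed by $\Omega=\Omega_+\cup\Omega_-$, where $\Omega_\pm=\pm\{1,\dots,n\}$. Put
\[f(u,v):=\sum_{i\in\Omega_+}\bar u_iv_{-i},\qquad h(u,v):=f(u,v)+\lambda\overline{f(v,u)},\qquad|v|:=f(v,v).\]
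The group $U_{2n}(R,\Lambda)$ consists of the invertible matrices which preserve $h$ and the classes $|v|+\Lambda$. Its elements satisfy
\begin{equation}\label{inv}
\sigma'_{ij}=\lambda_{ij}\bar\sigma_{-j,-i},\quad\text{where }\lambda_{ij}:=\lambda^{(\operatorname{sgn}j-\operatorname{sgn}i)/2}.
\end{equation}
For the trivial involution, $\lambda=1$ and $\Lambda=0$ it is the group $O_{2n}(R)$.

A submodule is {\it totally isotropic} if $h$ vanishes on it and $|v|\in\Lambda$ for all its elements. We call a vector {\it one-sided} if it is supported on $\Omega_+$ or on $\Omega_-$.

\subsection{The elementary subgroup}
The group $EU_{2n}(R,\Lambda)$ is generated by the short root transvections $T_{ij}(x)=e+xe^{ij}-\lambda_{ij}\bar xe^{-j,-i}$, where $i\neq\pm j$, and the long root transvections $T_{p,-p}(\bar\lambda y)=e+\bar\lambda ye^{p,-p}$ and $T_{-p,p}(y)=e+ye^{-p,p}$, where $p\in\Omega_+$ and $y\in\Lambda$. It is normal in $U_{2n}(R,\Lambda)$ by \cite[Theorem 1.1]{BV}, so Section \ref{sec3} applies. It contains the monomial matrices $P_{ij}=T_{ij}(1)T_{ji}(-1)T_{ij}(1)$, which map $e_j$ to $e_i$ and $e_i$ to $-e_j$. Their products induce on $\Omega$ all signed permutations with an even number of sign changes.

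Conjugation by the $P_{ij}$ shows that
\[\|x\|:=\|T_{kl}(x)\|\quad\text{and}\quad\ell(y):=\|T_{p,-p}(\bar\lambda y)\|=\|T_{-p,p}(y)\|\]
do not depend on $k\neq\pm l$ and $p\in\Omega_+$, see \cite[Lemma 42]{P1}. From $T_{12}(x)=T_{-2,-1}(-\bar x)$ and $T_{13}(ax)=[T_{12}(a),T_{23}(x)]$ we get $\|\bar x\|=\|x\|$ and $\|ax\|\leq2\|x\|$.

\begin{theorem}[{\cite[Theorem 49]{P1}}]\label{preusser}
Let $\sigma\in U_{2n}(R,\Lambda)$ and $i\neq j$. Then $\|\sigma_{ij}\|\leq320$, $\|\sigma_{ii}-\sigma_{jj}\|\leq960$ and $\ell(|\sigma_{*j}|)\leq1600n+4004$.
\end{theorem}

If $u$ and $v$ span a totally isotropic submodule, the Eichler transformation
\[T(u,v):z\mapsto z+uh(v,z)-v\bar\lambda h(u,z)\]
is unitary. The following rules follow directly from this formula.
\begin{enumerate}
\item[(T1)] $T(ux,v)=T(u,v\bar x)$, $T(v,u)=T(-u\bar\lambda,v)$, and $^gT(u,v)=T(gu,gv)$ for unitary $g$.
\item[(T2)] For $u,v$ in a fixed totally isotropic submodule, the $T(u,v)$ commute and are additive in $u$ and in $v$.
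\item[(T3)] For $p\in\Omega_+$ we have $T(u,e_p)=T_{p,-p}(\bar\lambda|u|+u_p-\bar\lambda\bar u_p)\prod_{i\neq\pm p}T_{i,-p}(u_i)$, where the positive $i$ come first.
\end{enumerate}
By (T1), (T3) and normality, $T(u,v)$ is elementary if $u$ or $v$ is a multiple of a column of a unitary matrix.

For $P\subseteq\Omega_+$ let $N_P$ be generated by the transvections $T_{i,-p}(*)$ with $p\in P$ and $i\notin-P$. Those with $i\in P$ generate a central subgroup $Z_P$. For $\nu\in N_P$ and $p\in P$, let $\nu^{(p)}$ be the column $\nu_{*,-p}$ with its coordinates in $\pm P$ replaced by zero. Then $\nu\mapsto(\nu^{(p)})_{p\in P}$ is a homomorphism to an additive group, with kernel $Z_P$. If $u$ is orthogonal to all $e_q$ with $q\in P$, then $\nu=T(u,e_p)$ lies in $N_P$. In this case $\nu^{(p)}$ agrees with $u$ outside $\pm P$, and $\nu^{(q)}=0$ for $q\neq p$.

\subsection{Congruence subgroups}
For an ideal $J=\bar J$ let $\Gamma(J)$ be the additive group generated by all $t-\lambda\bar t$ and $\bar tyt$ with $t\in J$ and $y\in\Lambda$. Let $C(J)$ consist of the unitary $g\equiv e$ modulo $J$ such that $|gz|-|z|\in\Gamma(J)$ for all $z\in V$. This is the principal congruence subgroup of level $(J,\Gamma(J))$, and it is normal in $U_{2n}(R,\Lambda)$ by \cite[4.4]{BV}. It contains the short root transvections $T_{ij}(J)$ and the long root transvections $T_{p,-p}(\bar\lambda\Gamma(J))$.

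\begin{lemma}\label{value}
Suppose that $y\in J$, or that $h(u,z),h(v,z)\in J$. Then $z':=T(uy,v)z$ satisfies $z'\equiv z$ modulo $J$ and $|z'|\equiv|z|$ modulo $\Gamma(J)$. In particular $T(uy,v)\in C(J)$ for $y\in J$. Here $u$ and $v$ are assumed to span a totally isotropic submodule.
\end{lemma}
\begin{proof}
If $w'$ is over $J$, then $|w+w'|\equiv|w|+|w'|+h(w,w')$ modulo $\Gamma(J)$. We have $z'=z+u\alpha+v\beta$ with $\alpha=yh(v,z)\in J$ and $\beta=-\bar\lambda\bar yh(u,z)\in J$. Hence $|z'|-|z|\equiv h(z,u)\alpha+h(z,v)\beta=t-\lambda\bar t$, where $t=h(z,u)\alpha\in J$.
\end{proof}

\section{Sharp bounds for $U_{2n}(R,\Lambda)$}\label{sec7}
Fix $\sigma\in U_{2n}(R,\Lambda)$. For $u\in V$ let $J(u)$ be the ideal generated by the entries of $Du$. For an ideal $\mathfrak a$ let $\|\mathfrak a\|$ be the supremum of $\|T(v,e_p)\|$, taken over $p\in\Omega_+$ and the one-sided $v$ over $\mathfrak a$ with $v_{\pm p}=0$. Then $\|x\|\leq\|\mathfrak a\|$ for $x\in\mathfrak a$, and
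\begin{equation}\label{ideals}
\|\mathfrak a+\mathfrak b\|\leq\|\mathfrak a\|+\|\mathfrak b\|,\qquad\|Ry\|\leq4\|y\|.
\end{equation}
The first inequality follows from (T2). For the second, write $v=wy$ and pick $i\neq\pm p$ on the side of $w$. With $g:=\prod_{j\neq\pm i}T_{ji}(w_j)$ we have $T(v,e_p)=T(e_iw_iy,e_p)[g,T(e_iy,e_p)]$.

\begin{lemma}\label{column}
$\|J(u)\|=O(1)$ for every $u\in V$. In particular $\|x\|=O(r)$ for $x\in L_r(\sigma)$.
\end{lemma}
\begin{proof}
\underline{step 1} We show that $\|x\|=O(1)$ if $x$ is a combination of the nondiagonal entries in one column or one row of $\sigma$. By \eqref{inv} and conjugation it suffices to treat the first column. If $\epsilon=\prod_{i=3}^nT_{2i}(x_i)$, then $({}^\epsilon\sigma)_{21}=\sigma_{21}+\sum_{i=3}^nx_i\sigma_{i1}$. So Theorem \ref{preusser} bounds the norm of this sum. The indices $-n,\dots,-3$ are treated alike, and Theorem \ref{preusser} also covers the multiples of the three remaining entries.

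\step2 We show that $\|J(e_1)\|=O(1)$. By step 1 we may assume $n\geq5$. Put $a:=\sigma e_1$ and $s:=\lfloor(n-3)/2\rfloor$. Take subsets $A=\{i_1,\dots,i_s\}$ and $B=\{j_1,\dots,j_s\}$ of $\Omega$ such that these $2s$ indices have distinct absolute values $\geq4$. Let $\mathfrak b$ be generated by the $a_{-j}$ with $j\in B$, and let $y_1,\dots,y_s\in\mathfrak b$.

The span $W$ of $e_{-1}$ and the $e_i$ with $i\in A\cup B$ is totally isotropic. For such $i$ put $w_i:=e_i\bar\mu-e_{-1}h(a,e_i)$. Then $h(a,w_i)=0$, and $h(w_i,e_1)=-h(e_i,a)$ is a unit multiple of $a_{-i}$. So there are $z_l$ in the span of the $w_j$, $j\in B$, with $h(z_l,e_1)=y_l$. The matrix $\gamma:=\prod_lT(w_{i_l},z_l)$ is elementary by (T2), and it fixes $a$ and $e_2$. The vector $b:=\gamma e_1$ lies in $e_1+W$ and has $b_{i_l}=\bar\mu y_l$. Lemma \ref{tel} with $m=1$ and $\tau_1=T(e_1,e_2)$ gives
\[d(T(b,e_2),T(e_1,b'))\leq4,\quad\text{where }b':=\sigma^{-1}\gamma\sigma e_2.\]

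Put $\varphi:=\prod_lT_{j_li_l}(1)$, $\psi:=T_{32}(1)$ and $v:=\sum_le_{j_l}\bar\mu y_l$. Then $\varphi b=b+v$, so by (T1) and (T2)
\[[\psi,[\varphi,T(b,e_2)]]=[\psi,T(v,e_2)]=T(v,e_3).\]
On the other side, $\xi:=[\varphi,T(e_1,b')]$ lies in $N_{\{1\}}$ and $\xi^{(1)}$ is supported on $B\cup-A$. Hence $[\psi,\xi]=e$, and $\|T(v,e_3)\|\leq16$.

By monomial conjugation the same bound holds for $T(v,e_p)$ whenever $v$ is a one-sided vector over $\bar\mu\mathfrak b$ with $v_{\pm p}=0$ and at most $s$ nonzero entries. Hence $\|\bar\mu\mathfrak b\|=O(1)$. The ideal $J(e_1)$ is the sum of at most six ideals $\mathfrak b$ and the ideals $Ra_i$ with $i=-1,\pm2,\pm3$. Step 1 and \eqref{ideals} now give $\|\bar\mu J(e_1)\|=O(1)$. Finally $y:=1-\sigma'_{11}\mu$ lies in $J(e_1)$, and $J(e_1)\subseteq\bar\mu J(e_1)+R\bar y$. Apply step 1 and \eqref{ideals} once more.

\step3 Every vector is a sum of four one-sided vectors each of which has a coordinate $1$. So assume that $u$ is one-sided and $u_i=1$. Then $u=\epsilon e_i$ for an elementary $\epsilon$. Let $\mathfrak a$ be generated by the nondiagonal entries in the $i$-th column of $\epsilon^{-1}\sigma\epsilon$. Step 2, applied to a conjugate of $\sigma$, gives $\|\mathfrak a\|=O(1)$. Modulo $\mathfrak a$ we have $\sigma u\equiv u(\sigma u)_i$. Hence $J(u)\subseteq\mathfrak a+Ry$, where $y=\sigma_{ii}-\sigma_{11}+\sum_{j\neq i}\sigma_{ij}u_j$. By step 1 and Theorem \ref{preusser}, $\|y\|=O(1)$.
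\end{proof}

\begin{lemma}\label{long}
Let $\mathfrak a=J(u_1)+\dots+J(u_s)$ and $y\in\Gamma(\mathfrak a+\bar{\mathfrak a})$. Then $\ell(y)=O(s)$.
\end{lemma}
\begin{proof}
For $y'\in\Lambda$ the map $c\mapsto\bar cy'c$ is additive on $\mathfrak a+\bar{\mathfrak a}$ modulo the elements $t-\lambda\bar t$ with $t\in\mathfrak a+\bar{\mathfrak a}$. So $y=t-\lambda\bar t+\sum_c\bar cy_cc$, where $t\in\mathfrak a+\bar{\mathfrak a}$, $y_c\in\Lambda$ and $c$ runs through the $2ns$ entries of the $Du_i$. The matrix $T_{1,-1}(\bar\lambda(t-\lambda\bar t))=[T_{12}(1),T_{2,-1}(\bar\lambda t)]$ has norm $O(s)$.

Now let $v$ be over one of the $J(u_i)$ and supported on $\{-n,\dots,-2\}$. Let $g=\prod_{j=2}^nT_{j,-j}(\bar\lambda y_j)$ with $y_j\in\Lambda$. By (T3),
\[[g,T(v,e_1)]=T_{1,-1}\Big(-\bar\lambda\sum_{j=2}^n\bar v_{-j}y_jv_{-j}\Big)T(gv-v,e_1).\]
The vector $gv-v$ is one-sided and over $J(u_i)$. So the long root factor has norm $O(1)$ by Lemma \ref{column}. Three such factors for each $i$ account for the sum over $c$.
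\end{proof}

From now on put $J_0:=J(e_1)+J(e_2)$ and $J:=J_0+\bar J_0$.
\begin{lemma}\label{radical}
If $\nu\in N_P\cap C(J)$ and each $\nu^{(p)}$ is over an ideal $\mathfrak a_p$, then $\|\nu\|\leq2\sum_{p\in P}\|\mathfrak a_p\|+O(|P|)$.
\end{lemma}
\begin{proof}
Split each $\nu^{(p)}$ into two one-sided vectors $v$ and divide $\nu$ by the matrices $T(v,e_p)\in C(J)$. This leaves an element of $Z_P\cap C(J)$. Such an element is a commuting product of matrices $T(e_px_{pq},e_q)$ with $p<q$ in $P$ and $T_{p,-p}(\bar\lambda y_p)$ with $p\in P$. Here $x_{pq}\in J$, and $y_p\in\Gamma(J)$ because the column with index $-p$ has value $-y_p$. By (T1), $T(e_p\bar x,e_q)=T(-e_qx\bar\lambda,e_p)$. So the short root part is a product of $|P|$ matrices $T(v,e_p)$ with $v$ over $J_0$ and supported on $P\setminus\{p\}$. Apply Lemmas \ref{column} and \ref{long}.
\end{proof}

We turn to the analogue of Proposition \ref{block1}. Suppose that $n\geq4m+2$, and let $s,t$ range over $\{1,2\}$. Choose $4m$ distinct indices $p(t,j)$, $k(s,j)$ in $\{3,\dots,n\}$, where $1\leq j\leq m$. They form sets $P$ and $K$. Let $N_0$ be the group of all $\nu\in N_P\cap C(J)$ such that every $\nu^{(p)}$ is over $J_0$. Let $H_0$ be the abelian group of all $T(v_1,e_1)T(v_2,e_2)$ with $v_t$ over $J$ and supported on $-K$. By Lemmas \ref{column} and \ref{radical}, \eqref{error} holds for these groups too.

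Put $a_t:=\sigma e_t$. Then $a_t\equiv e_t\mu$ modulo $J_0$, and $\mu$ is a unit modulo $J_0$. The matrix $(h(a_t,e_{-s}))$ has determinant $\delta:=\overline{\sigma_{11}\sigma_{22}-\sigma_{12}\sigma_{21}}$, which is a unit modulo $J$. By Cramer's rule there are vectors
\[w_i\in e_{-i}\delta+e_{-1}J+e_{-2}J\qquad(i\in P\cup K)\]
orthogonal to $a_1$ and $a_2$. The $a_t$ and $w_i$ span a totally isotropic submodule. Put
\begin{align*}
c_s&:=a_s\delta-\sum_{p\in P}w_p\sigma_{-p,s},&z_{tj}&:=e_{p(t,j)}\delta,\\
\gamma_j&:=\prod_sT(c_s,w_{k(s,j)}),&\tau_j&:=\prod_tT(z_{tj},e_t).
\end{align*}
By (T2), $\gamma_j$ is a product of matrices $T(a_s\delta,w_k)$ and $T(e_ix,e_{i'})$ with $i,i'\in\Omega_-$, so it is elementary. The $c_s$ and the $w_k$ with $k\in K$ vanish on $-P$. Hence $\gamma_j$ fixes $a_1$, $a_2$ and all $e_p$ with $p\in P$. For an interval $\mathcal I\subseteq\{1,\dots,m\}$ put
\begin{gather*}
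\nu_{\mathcal I}:=\Big(\prod_{j\in\mathcal I}{}^{\gamma_j}\tau_j\Big)\Big(\prod_{j\in\mathcal I}\tau_j\Big)^{-1},\\
x_{st}:=\lambda\delta^2\bar\delta\sum_{j\in\mathcal I}\sigma_{k(s,j),p(t,j)},\qquad\chi_{\mathcal I}:=\prod_{s,t}T(e_sx_{st},e_t).
\end{gather*}
The element $\chi_{\mathcal I}$ centralizes $H_0$.

\begin{proposition}\label{block2}
We have $\nu_{\mathcal I}\in N_0$, and $d(\chi_{\mathcal I}\eta,\nu_{\mathcal I})\leq2|\mathcal I|+O(1)$ for some $\eta\in H_0$.
\end{proposition}
\begin{proof}
\underline{step 1} Let $u:=\gamma_je_t$. Since $\gamma_j$ fixes $a_t$, we have $u\equiv e_t$ modulo $J_0$. Since $c_s$ and $w_k$ are orthogonal to $a_t$, we have $h(c_s,e_t),h(w_k,e_t)\in J$. Two applications of Lemma \ref{value} give $|u|\in\Gamma(J)$. Also $u$ is orthogonal to all $e_p$ with $p\in P$. By (T3), the matrix
\[^{\gamma_j}T(z_{tj},e_t)=T(-u\bar\lambda\bar\delta,e_{p(t,j)})\in N_P\]
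is therefore congruent to $T(z_{tj},e_t)$ modulo the normal subgroup $N_0$ of $N_P$. Thus $\nu_{\mathcal I}\in N_0$.

\step2 Let $\nu'$ be defined like $\nu_{\mathcal I}$, with $\gamma_j':=\sigma^{-1}\gamma_j\sigma$ in place of $\gamma_j$. By Lemma \ref{tel}, $d(\nu',\nu_{\mathcal I})\leq2|\mathcal I|+2$. As $\gamma'_j$ fixes $e_1$ and $e_2$, we have $\nu'\in N_{\{1,2\}}$.

Write $c'_s:=\sigma^{-1}c_s$ and $w'_i:=\sigma^{-1}w_i$. By (T2) and Lemma \ref{value}, $\gamma'_j$ is congruent modulo $C(J)$ to $\prod_sT(e_s\delta,w'_{k(s,j)})$. This matrix fixes $e_t$ and maps $z_{tj}$ to $z_{tj}+\sum_se_s\delta h(w'_{k(s,j)},z_{tj})$. Moreover $h(w'_k,e_p)=h(w_k,\sigma e_p)\equiv\lambda\bar\delta\sigma_{kp}$ modulo $J$. By (T2) it follows that $\nu'\equiv\chi_{\mathcal I}$ modulo $C(J)$.

\step3 Outside the coordinates $\pm1,\pm2$ the vector $\nu'^{(t)}$ equals
\[\sum_{j\in\mathcal I}(\gamma'_jz_{tj}-z_{tj})=\sum_{j,s}c'_sh(w'_{k(s,j)},z_{tj})+D'\omega_t+\omega_t\sigma'_{11},\]
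where $\omega_t:=-\sum_{j,s}w_{k(s,j)}\bar\lambda h(c'_s,z_{tj})$. We have $c'_s\equiv e_s\delta$ modulo $J_0$. So in these coordinates the first summand is over $J_0$, and the last is over $J$ and supported on $-K$. The last summands for $t=1,2$ define an element $\eta\in H_0$. Now $g:=(\chi_{\mathcal I}\eta)^{-1}\nu'$ lies in $N_{\{1,2\}}\cap C(J)$, and $g^{(t)}$ is over the ideal generated by $J_0$ and the entries of $D'\omega_t$. Lemma \ref{column}, applied to $\sigma$ and $\sigma^{-1}$, and Lemma \ref{radical} give $\|g\|=O(1)$.
\end{proof}

Put $S:=\pm(\{1,2\}\cup P\cup K)$. Let $I_S$ be generated by the entries in the rows and columns of $D$ with index in $S$, together with their images under the involution. Then $J\subseteq I_S$, and $\|x\|=O(m)$ for $x\in I_S$ by Lemma \ref{column}.

\begin{lemma}\label{choice}
Let $u_{sj},v_{tj}\in V$ and $\mathcal I=\{1,\dots,m\}$. There is an elementary $\sigma$-conjugate which has the same groups $N_0$ and $H_0$ as $\sigma$, and whose elements $x_{st}$ are congruent to $\sum_jh(u_{sj},Dv_{tj})$ modulo $I_S$.
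\end{lemma}
\begin{proof}
Choose $\theta$ with $\theta\delta^2\bar\delta\equiv1$ modulo $J$. Let $\epsilon$ be the product, in any order, of all $T_{i,p(t,j)}((v_{tj})_i\theta)$ and $T_{i,-k(s,j)}((u_{sj})_i)$ with $i\notin S$. Outside $S$ the vectors $\epsilon e_{p(t,j)}$ and $\epsilon e_{-k(s,j)}$ agree with $v_{tj}\theta$ and $u_{sj}$. So for $k=k(s,j)$ and $p=p(t,j)$,
\[(\epsilon^{-1}\sigma\epsilon)_{kp}=\bar\lambda h(\epsilon e_{-k},D\epsilon e_p)\equiv\bar\lambda\theta h(u_{sj},Dv_{tj})\pmod{I_S}.\]
As $\epsilon$ does not involve the indices $\pm1,\pm2$, the matrix $\epsilon^{-1}\sigma\epsilon$ has the same $J_0$ and $\delta$ as $\sigma$.
\end{proof}

\begin{theorem}\label{main2}
Let $k\neq\pm l$ and $r\geq1$.
\begin{enumerate}[(i)]
\item If $\sigma\in U_{2n}(R,\Lambda)$ and $x\in L_r(\sigma)$, then $T_{kl}(x)$ is a product of at most $2r+O(\sqrt r)$ elementary $\sigma$-conjugates.
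\item If $2\leq r\leq2n$, there are $(R,\Lambda)$, $\sigma$ and $x\in L_r(\sigma)$ for which at least $2r+\sqrt{2r-4}-1$ factors are needed.
\item If a long root transvection is a product of elementary $\sigma$-conjugates, then it is a product of $O(n)$ of them.
\end{enumerate}
\end{theorem}
\begin{proof}
(i) Put $m:=\lceil\sqrt r\,\rceil$. If $n<4m+2$, use $x\in L_{2n}(\sigma)$ and Lemma \ref{column}. Otherwise write $x$ as a sum of $\lceil r/m\rceil$ sums $\sum_{j=1}^mh(u_{2j},Dv_{1j})$. For each of them apply Lemma \ref{choice} with $u_{1j}=v_{2j}=0$, and then Proposition \ref{block2}. Multiplying the results and using \eqref{error}, we get
\[\Big\|\prod_{s,t}T(e_sy_{st},e_t)\Big\|\leq\lceil r/m\rceil(2m+O(1))+O(m)=2r+O(\sqrt r),\]
where $y_{21}\equiv x$ and $y_{11}\equiv y_{12}\equiv y_{22}\equiv0$ modulo $I_S$. For $y\in I_S$ all $T(e_sy,e_t)$ have norm $O(m)$; when $s=t$ use $T(e_ty,e_t)=[T_{t3}(1),T(e_3y,e_t)]$. Since $T(e_2x,e_1)=T_{2,-1}(x)$, (i) follows.

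(ii) Take $R$, $X$ and $A$ as in Lemma \ref{lower}, with $d=2n$ and $\Tr A=0$. Give $R\times R$ the involution exchanging the factors, and put $\lambda=1$ and $\Lambda=\{x\mid x=-\bar x\}$. With $\pi:=\sum_{i\in\Omega}e^{i,-i}$, the matrix $\sigma:=(e+X,e-\pi X^t\pi)$ is unitary. The matrix $A':=(A,\pi A^t\pi)$ has trace $0$ and is a sum of $r$ products of a column and a row. So
\[x:=\Tr(A'D)=(\Tr(AX),-\Tr(AX))\in L_r(\sigma).\]
The first component of $T_{12}(x)$ is $e+\Tr(AX)(e^{12}+e^{-2,-1})$. Apply the case $k=2$ of Lemma \ref{lower}.

(iii) Put $I:=I(\sigma)$. By \eqref{inv}, $I=\bar I$ and $\mu\bar\mu\equiv1$ modulo $I$. By Lemma \ref{long}, $\ell$ is $O(n)$ on $\Gamma(I)$. For a unitary $g$ put
\[\phi_g(z):=|gz|-|z|=\sum_{i,j}\bar z_ib_{ij}z_j,\qquad b_{ij}:=f(ge_i,ge_j)-f(e_i,e_j).\]
We have $b_{ji}=-\lambda\bar b_{ij}$ and $b_{jj}\in\Lambda$. Hence $\phi_g(z)$ modulo $\Gamma(I)$ depends only on $z$ modulo $I$. For $g=\sigma$ all $b_{ij}$ lie in $I$, so $\phi_\sigma$ is additive modulo $\Gamma(I)$. Thus $\Gamma:=\Gamma(I)+\phi_\sigma(V)+(1-\mu\bar\mu)\Lambda$ is a group. For elementary $\epsilon$ we have $\epsilon^{-1}\sigma\epsilon z\equiv z\mu$ modulo $I$, and therefore
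\begin{equation}\label{phi}
\phi_{\epsilon^{-1}\sigma\epsilon}(z)\equiv\phi_\sigma(\epsilon z)+(1-\mu\bar\mu)\phi_\epsilon(z)\pmod{\Gamma(I)}.
\end{equation}
The $g$ with $\phi_g(V)\subseteq\Gamma$ form a group, which by \eqref{phi} contains all elementary $\sigma$-conjugates. For $g=T_{1,-1}(\bar\lambda y)$ we have $\phi_g(e_{-1})=-y$. So it suffices to bound $\ell$ on $\Gamma$.

By \eqref{phi} with $z=e_j$ and Theorem \ref{preusser},
\[\ell\big(\phi_\sigma(\epsilon e_j)+(1-\mu\bar\mu)|\epsilon e_j|\big)=O(n).\]
Every vector is a sum of four one-sided vectors of the form $\epsilon e_j$, and these have value $0$. So $\ell$ is $O(n)$ on $\phi_\sigma(V)$. As $|\epsilon e_{-1}|$ takes all values in $\Lambda$, it is then also $O(n)$ on $(1-\mu\bar\mu)\Lambda$.
\end{proof}

\begin{corollary}
$4n+2\sqrt{n-1}-1\leq N_U(n)\leq4n+O(\sqrt n)$.
\end{corollary}

\section{Sharp bounds for $O_{2n}(R)$}\label{sec8}
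We keep the notation of Section \ref{sec7}, now with the trivial involution, $\lambda=1$ and $\Lambda=0$. Then $J=J_0$, $T(v,u)=T(u,v)^{-1}$ and $T(e_tx,e_t)=e$. Hence $\chi_{\mathcal I}=T_{2,-1}(x_{21}-x_{12})$. In this case the error terms can be made to cancel.

\begin{proposition}\label{block3}
If $m$ is even, then $\|\chi_{\{1,\dots,m\}}\|\leq2m+O(1)$.
\end{proposition}
\begin{proof}
\underline{step 1} Let $y$ be a vector over $J$ supported on $P$. Let $c$ vanish on $-P$ and satisfy $|c|=0$. We claim that $\|T(y,c)\|=O(1)$. The two one-sided parts of $c$ are orthogonal, since $|c|=0$. Splitting each of them once more, we may assume by (T2) that $c$ is one-sided and $c_{\pm q}=0$ for some $q\in\{1,2\}$. Then $g:=\prod_{i\neq\pm q}T_{iq}(c_i)$ fixes $y$ and maps $e_q$ to $e_q+c$. So $T(y,c)=[g,T(y,e_q)]$, and Lemma \ref{column} applies.

\step2 Let $\mathcal I$ be an interval, and let $j$ run through $\mathcal I$. Since $J=J_0$, the elements of $H_0$ have norm $O(1)$. So Proposition \ref{block2} gives $d(\chi_{\mathcal I},\nu_{\mathcal I})\leq2|\mathcal I|+O(1)$.

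Let $\pi_j$ be the product of the $\tau_i$ with $i\in\mathcal I$ and $i\leq j$. Then
\[\nu_{\mathcal I}=\prod_j{}^{\pi_{j-1}}\gamma_j\cdot{}^{\pi_j}\gamma_j^{-1}.\]
Let $Z$ be the span of the $e_p$ with $p\in P$, and put $\zeta_{sj}:=\sum_tz_{tj}h(e_t,c_s)\in Z$. On vectors orthogonal to $Z$, $\tau_j$ acts by $v\mapsto v+\sum_tz_{tj}h(e_t,v)$. Hence
\[\pi_jc_s=c_s+\sum_{i\in\mathcal I,\,i\leq j}\zeta_{si}\quad\text{and}\quad\pi_jw_k\in w_k+ZJ\delta\quad(k\in K).\]
The span of $Z$, the $c_s$ and the $w_k$ with $k\in K$ is totally isotropic. Expanding by (T2), we find $y_s,y_{sj}\in ZJ$ such that
\[\nu_{\mathcal I}=\prod_sT(y_s,c_s)\prod_{s,j}T(w_{k(s,j)}+y_{sj}\delta,\zeta_{sj}).\]
The components of the $w_k$ along $e_{-1}$ and $e_{-2}$ contribute two factors $T(y'_t,e_{-t})$ with $y'_t\in ZJ$. By step 1, $\nu_{\mathcal I}$ is therefore at distance $O(1)$ from
\[\prod_{s,j}T\big((e_{-k(s,j)}+y_{sj})\delta,\zeta_{sj}\big)={}^\rho\nu^*_{\mathcal I},\]
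where $\rho:=\prod_{s,j}T(y_{sj},e_{k(s,j)})$ and $\nu^*_{\mathcal I}:=\prod_{s,j}T(e_{-k(s,j)}\delta,\zeta_{sj})$. As $\rho$ commutes with $\chi_{\mathcal I}$, we obtain $d(\chi_{\mathcal I},\nu^*_{\mathcal I})\leq2|\mathcal I|+O(1)$.

\step3 Let $\mathcal I$ and $\mathcal I'$ be the first and the second half of $\{1,\dots,m\}$. For $j\in\mathcal I$ put $j':=j+m/2$. Let $g$ be the product of all $P_{p(t,j),p(t,j')}$ and $P_{-k(s,j'),-k(s,j)}$. It fixes $e_1$ and $e_2$, maps $\zeta_{sj'}$ to $\zeta_{sj}$ and maps $e_{-k(s,j')}$ to $-e_{-k(s,j)}$. So $g$ commutes with $\chi_{\mathcal I'}$, and $^g\nu^*_{\mathcal I'}=(\nu^*_{\mathcal I})^{-1}$. By step 2, $\|\chi_{\mathcal I}\chi_{\mathcal I'}\|\leq2m+O(1)$.
\end{proof}

\begin{theorem}\label{main3}
Let $k\neq\pm l$ and $r\geq1$.
\begin{enumerate}[(i)]
\item If $\sigma\in O_{2n}(R)$ and $x\in L_r(\sigma)$, then $T_{kl}(x)$ is a product of at most $r+O(\sqrt r)$ elementary $\sigma$-conjugates.
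\item For every $x\in I(\sigma)$, at most $2n+O(\log n)$ factors are needed.
\item If $r\leq2n-2$, there are $R$, $\sigma$ and $x\in L_r(\sigma)$ for which at least $r$ factors are needed. There are also $R$, $\sigma$ and $x\in I(\sigma)$ for which at least $2n-1$ are needed.
\end{enumerate}
\end{theorem}
\begin{proof}
Lemma \ref{choice} and Proposition \ref{block3} give the following statement.
\begin{enumerate}
\item[$(*)$] If $m$ is even and $n\geq4m+2$, then every element of $L_{2m}(\sigma)$ is congruent modulo $I_S$ to an element of norm at most $2m+O(1)$.
\end{enumerate}

(i) Put $m:=2\lceil\sqrt r\,\rceil$. If $n<4m+2$, use Lemma \ref{column} as before. Otherwise apply $(*)$ to $\lceil r/(2m)\rceil$ pieces of $x$, with the same $S$ each time. The total error lies in $I_S$ and has norm $O(m)$.

(ii) For $b\leq n$ let $I_b$ be generated by the entries in the columns $\pm1,\dots,\pm b$ of $D$. By \eqref{inv} it also contains the entries in the rows $\pm1,\dots,\pm b$ of $D$. Let $b\geq36$, $b':=\lceil b/2\rceil$ and $x\in I_b$. Modulo $I_{b'}$, $x$ is a sum of $2(b-b')$ elements of $L_1(\sigma)$.

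The largest even $m$ with $4m+2\leq b'$ is at least $b'/8$. So all but at most three of these summands can be distributed into $O(1)$ groups of sizes $2m$, with each $m$ even and $4m+2\leq b'$. Apply $(*)$ to each group, choosing $P,K\subseteq\{3,\dots,b'\}$, so that $I_S\subseteq I_{b'}$. The remaining summands have norm $O(1)$. Thus $x$ is congruent modulo $I_{b'}$ to an element of norm at most $2(b-b')+O(1)$.

Start with $I_n=I(\sigma)$ and iterate. After $O(\log n)$ rounds we have $b<36$, and then the elements of $I_b$ have norm $O(1)$.

(iii) Let $F\subseteq\Omega$ have $r$ elements, and let $R_0$ be the polynomial ring over $\mathbb Q$ in variables $a_{ij}$, where $i\in F$ and $j\in\Omega$. Put $R:=R_0\oplus\bigwedge^2R_0^{2n}$, the second summand being an ideal of square zero. The matrix with entries $\sigma_{ii}=1+e_i\wedge e_{-i}$ and $\sigma_{ij}=e_i\wedge e_{-j}$ $(i\neq j)$ is orthogonal. Let
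\[x:=\sum_{i\in F,\,j\in\Omega}a_{ij}D_{i,-j}\in L_r(\sigma).\]
By \eqref{inv}, the $(2,-1)$ entry of $^\epsilon\sigma^{\pm1}$ is $\pm u\wedge v$, where $u$ and $v$ are the second and first rows of the image of $\epsilon$ over $R_0$. So if $T_{2,-1}(x)$ is a product of $N$ such matrices, then $x=\sum_{q=1}^Nu_q\wedge v_q$ with $u_q,v_q\in R_0^{2n}$.

Let $W\subseteq\mathbb Q^{2n}$ be spanned by the values $u_q(0)$ and $v_q(0)$ at the origin. We have $\sum_qu_q(0)\wedge v_q(0)=0$. Thus the map which evaluates a linear form at these $2N$ vectors has totally isotropic image in the standard symplectic space $\mathbb Q^{2N}$. Its rank is $\dim W$, so $\dim W\leq N$.

Differentiating with respect to $a_{ij}$ at the origin gives $D_{i,-j}\in W\wedge\mathbb Q^{2n}$. In particular $e_i\wedge e_j$ vanishes in $\bigwedge^2(\mathbb Q^{2n}/W)$ for $i\in F$ and $j\neq-i$. So either $W$ contains all $e_i$ with $i\in F$, or $\mathbb Q^{2n}/W$ is spanned by some pair $e_i,e_{-i}$. Hence $N\geq\min(r,2n-2)$.

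Finally let $F=\Omega$. Then the elements $D_{ii}=e_i\wedge e_{-i}-e_1\wedge e_{-1}$ vanish in $\bigwedge^2(\mathbb Q^{2n}/W)$ too, among them $D_{-1,-1}=-2e_1\wedge e_{-1}$. So this exterior square is zero, and $N\geq2n-1$.
\end{proof}

\begin{corollary}
$2n-1\leq N_O(n)\leq2n+O(\log n)$.
\end{corollary}

\end{document}
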